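# A short proof that semiprime submodules are intersections of prime submodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimprič proved that, over a commutative ring $R$, every semiprime submodule of $R^n$ is an intersection of prime submodules. We give a two-step proof from the definitions. It applies semiprimeness once and Zorn's lemma once, and it uses no prime ideals, radical ideals, localization or induction. The idea is to impose the defining condition of a prime submodule at a single element and then to maximize. The same proof works for arbitrary modules.

## 1. Introduction

Throughout, $R$ is a commutative ring with $1$. A proper submodule $P$ of an $R$-module $M$ is *prime* if $rm\in P$ implies $m\in P$ or $rM\subseteq P$. The *radical* $\sqrt L$ of a submodule $L$ is the intersection of the prime submodules containing $L$. The empty intersection is $M$, so nothing changes if $M$ is also counted as prime, as it is in [1].

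A submodule $N\subseteq R^n$ is *semiprime* if, for every $g=(g_1,\dots,g_n)\in R^n$,
$$g_1g,\ \dots,\ g_ng\in N\quad\Longrightarrow\quad g\in N .$$

**Theorem** (Cimprič [1, Theorem 1]). *Every semiprime submodule of $R^n$ is the intersection of the prime submodules containing it. More precisely, for every submodule $L\subseteq R^n$, the radical $\sqrt L$ is the smallest semiprime submodule containing $L$.*

**Previous proofs.** The proof in [1] describes prime submodules by subspaces over the fraction fields of the rings $R/\mathfrak p$. It then combines Krull's theorem on radical ideals with elimination of a coordinate and induction on $n$. Aryapoor [2] extended the definition to all modules and deduced the finitely generated case from the free case.

The simplest previous proof that I know is Cimprič's proof in [3], which covers arbitrary modules and uses minimal prime ideals. He gave another proof in [4], using maximal semiprime submodules and essential extensions, which also covers many noncommutative rings. In [5] he treated countably generated algebras by an ultrapower argument, and showed that the statement fails for general noncommutative rings.

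**What is new.** The contribution of this note is a simpler proof, based on the following notion.

**Definition.** Let $f\in M$. A submodule $P\subseteq M$ is *prime at $f$* if $f\notin P$ and, for every $r\in R$,
$$rf\in P\quad\Longrightarrow\quad rM\subseteq P .$$

Thus a proper submodule is prime exactly when it is prime at every element outside it. The new observation is that *a submodule maximal among those prime at one fixed element is prime*.

The two computations in the proof have precedents. The one in Step 1 appears in essence in [3, Lemma 3.1] and [4, Lemma 2.9], in both cases after a suitable prime ideal or prime module has been constructed. Step 2 adapts the classical argument that maximal annihilators are prime, which is also used in [4, Lemma 2.14]. The definition above lets these two computations prove the theorem with no further ingredients.

## 2. Proof of the theorem

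Let $M=R^n$, let $N\subseteq M$ be semiprime, and let $f\in M\setminus N$. We find a prime submodule that contains $N$ and omits $f$. Let $I$ be the ideal $\{r\in R: rf\in N\}$.

**Step 1.** *The submodule $N+IM$ is prime at $f$.*

Suppose $rf=h+g$ with $h\in N$ and $g\in IM$. Every coordinate $g_i$ lies in $I$, so
$$g_ig=r(g_if)-g_ih\in N .$$
Since $N$ is semiprime, $g\in N$. Hence $rf\in N$, that is, $r\in I$, and so $rM\subseteq N+IM$. As $1\notin I$, this also shows that $f\notin N+IM$.

**Step 2.** *Every submodule that is prime at $f$ lies in a prime submodule omitting $f$.*

The union of a nonempty chain of submodules prime at $f$ is prime at $f$: it omits $f$, and if it contains $rf$, then some member contains $rf$ and hence $rM$. By Zorn's lemma, the given submodule lies in a submodule $P$ that is maximal among those prime at $f$.

Let $a\in R$ with $aM\not\subseteq P$, and consider the submodule $P'=\{m\in M: am\in P\}\supseteq P$. Since $P$ is prime at $f$, we have $f\notin P'$, and
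$$rf\in P'\ \Longrightarrow\ arf\in P\ \Longrightarrow\ arM\subseteq P\ \Longrightarrow\ rM\subseteq P' .$$
So $P'$ is prime at $f$, and maximality gives $P'=P$. In other words, $am\in P$ implies $m\in P$. Hence $P$ is prime.

Steps 1 and 2 prove the first assertion, $N=\sqrt N$.

The second assertion follows as in [1]. A prime submodule $P$ is semiprime: if all $g_ig\in P$ but $g\notin P$, then all $g_iM\subseteq P$, so $g=\sum_i g_ie_i\in P$, a contradiction. (Here $e_1,\dots,e_n$ is the standard basis.) The semiprime condition passes to intersections, so $\sqrt L$ is semiprime. Finally, every semiprime $N\supseteq L$ satisfies $N=\sqrt N\supseteq\sqrt L$. $\qquad\blacksquare$

## 3. Comparison with the earlier proofs

Write $(N:f)=\{r\in R: rf\in N\}$. We list what the proofs in [3] and [4] require when specialized to a commutative ring and $M=R^n$.

**The proof in [3]** has five parts.

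1. The ideal $I=(N:f)$ is radical (Proposition 2.2(a)).
2. There is a minimal prime ideal $\mathfrak p$ over $I$. This uses the existence of prime ideals and a further application of Zorn's lemma.
3. For each $a\in\mathfrak p$ there is $t\notin\mathfrak p$ with $ta\in I$ (Lemma 2.4(a)). This is proved by localizing and applying Krull's theorem on the nilradical.
4. The set $K(N,\mathfrak p)=\{m: sm\in N+\mathfrak pM\text{ for some }s\notin\mathfrak p\}$ is a submodule, and is prime if it is proper (Lemma 2.3).
5. The element $f$ lies outside $K(N,\mathfrak p)$ (Lemma 3.1). One clears denominators using part 3 and then applies semiprimeness.

Our Step 1 corresponds to the final application of semiprimeness in part 5. Step 2 replaces everything else. In particular, Krull's theorem is not an input to our proof, as it is in [1] and [3]. It is recovered as the case $n=1$.

**The proof in [4]**, that of Theorem A(ii), first shows that semiprimeness is preserved by unions of chains and by colon submodules. One application of Zorn's lemma gives a semiprime submodule $P$ maximal subject to omitting $f$, and the cyclic module $(P+Rf)/P$ is shown to be prime (Lemmas 2.13 and 2.14). To conclude that $M/P$ is prime, the proof invokes a separation lemma (Lemma 2.9). That lemma needs the computation of our Step 1, a second application of Zorn's lemma, and a result on essential extensions (Lemma 2.6).

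Our proof never has to preserve semiprimeness. Indeed, the submodules over which we maximize need not be semiprime: $4\mathbb Z\subseteq\mathbb Z$ is prime at $1$. Nor is there a passage from a cyclic submodule to the whole module, because the conclusion $rM\subseteq P$ is built into the condition being maximized.

Some choice principle is unavoidable. For $n=1$ and $N$ the ideal of nilpotent elements, the theorem implies that every nonzero commutative ring has a prime ideal.

## 4. Two complements

Neither is needed for the theorem. Both rest on the fact that Step 2 holds, word for word, in any $R$-module $M$.

### Arbitrary modules

Following Aryapoor [2], call a submodule $N\subseteq M$ *semiprime* if $g\in(N:g)M$ implies $g\in N$. For $M=R^n$ this is the definition above, because $g\in JR^n$ means that all coordinates of $g$ lie in the ideal $J$.

Only one line of Step 1 changes. The element $g=rf-h$ satisfies $Ig\subseteq N$, so $g\in IM\subseteq(N:g)M$, and therefore $g\in N$. Steps 1 and 2 thus also prove the result of [3] that every semiprime submodule of every $R$-module is an intersection of prime submodules.

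### A membership test for the radical

If the submodule is not semiprime, one can iterate the construction in Step 1.

**Proposition.** *Let $L$ be a submodule of any $R$-module $M$, and let $f\in M$. Define ideals*
$$J_0=0,\qquad J_{k+1}=(L+J_kM:f).$$
*Then $f\in\sqrt L$ if and only if $J_k=R$ for some $k$.*

*Proof.* Suppose that a prime submodule $P\supseteq L$ omits $f$. If $J_kM\subseteq P$, then $J_{k+1}f\subseteq P$, and so $J_{k+1}M\subseteq P$. By induction $J_kM\subseteq P$ for all $k$, so every $J_k$ is proper.

Conversely, suppose that every $J_k$ is proper. We have $J_k\subseteq J_{k+1}$ because $J_kf\subseteq J_kM$, so $J=\bigcup_kJ_k$ is a proper ideal. If $rf\in L+JM$, then $rf\in L+J_kM$ for some $k$, and hence $r\in J$. Thus $L+JM$ is prime at $f$, and Step 2 gives $f\notin\sqrt L$. $\qquad\blacksquare$

For $M=R$ we have $J_k=(L:f^k)$ for $k\ge1$. The proposition then becomes the familiar statement that $f\in\sqrt L$ if and only if some power of $f$ lies in $L$.
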